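\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\integers}{\mathbb{Z}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\LC}{\mathrm{LC}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\Binom}{\mathrm{Binom}}
\newcommand{\mmse}{\mathrm{mmse}}
\newcommand{\bias}{\mathrm{bias}}
\DeclareMathOperator{\sech}{sech}
\newcommand{\btheta}{\boldsymbol{\theta}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calR}{\mathcal{R}}
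\newcommand{\calE}{\mathcal{E}}
\newcommand{\Riid}{R^*_{\rm iid}}
\newcommand{\Liid}{R^{\rm lin}_{\rm iid}}
\newcommand{\Rdet}{R^*_{\rm det}}
\newcommand{\Ldet}{R^{\rm lin}_{\rm det}}
\newcommand{\indc}[1]{\mathbf{1}_{\{#1\}}}

\title{The sharp constant in Le Cam's method for functional estimation,\\ with exact rates for estimating the unseens}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Polyanskiy and Wu showed that, for an affine functional on a compact convex class of distributions, Le Cam's two-point lower bound determines the minimax quadratic risk within a factor $(1+\sqrt e)^2\approx7.02$. We find the best possible factor. It is $\kappa\approx 2.085$, the reciprocal of the maximum of $\gamma M(\gamma)$, where $M(\gamma)$ is the minimum mean-square error of a random sign in Gaussian noise at signal-to-noise ratio $\gamma$. The bound holds for every sample size and is achieved by empirical-mean estimators. For dominated models it needs no compactness or continuity.

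For separable functionals of a deterministic parameter vector, we give a new modulus of continuity that determines the risk within a universal factor, with no additive error, whenever no single coordinate can use more than half of the cost budget. Some condition of this kind is necessary.

We also close the logarithmic gaps in three problems of ``estimating the unseens''. In the nonparametric regime the normalized minimax quadratic risk is of order
\begin{itemize}
\item $n^{-a}/\log n$ with $a=\frac p{1-p}$, for \emph{population recovery} from Hamming weights with erasure probability $1-p>\frac12$;
\item $n^{-a}/(\log n)^{3-a}$ with $a=\frac p{1-p}$, for the \emph{distinct elements problem} with sampling ratio $p<\frac12$;
\item $n^{-a}/(\log n)^{3-a}$ with $a=\frac2{r+1}$, for \emph{Fisher's species problem} with extrapolation ratio $r>1$.
\end{itemize}
\end{abstract}

\tableofcontents

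\section{Introduction}\label{sec:intro}

Le Cam's two-point method \cite{LeCam73} bounds the difficulty of an estimation problem from below by that of its hardest subproblem with two hypotheses. For affine functionals on convex models, this loses only a constant factor \cite{DL91,PW}. The purpose of this paper is to determine that factor and to identify the hypotheses that are really needed.

We use the framework of Polyanskiy and Wu \cite{PW}. Let $P=(P_\theta)$ be a Markov kernel from $\Theta$ to $\calX$, let $\Pi$ be a convex set of distributions on $\Theta$, and let $T:\Pi\to\reals$ be affine. Write $\pi P=\int P_\theta\,\pi(d\theta)$, and $Q\phi=\int\phi\,dQ$ for any measure $Q$. There are two settings.
\begin{itemize}
\item In the \emph{iid setting}, $X_1,\dots,X_n$ are iid from $\pi P$ with $\pi\in\Pi$ unknown, and the estimand is $T(\pi)$.
\item In the \emph{deterministic setting}, $X_i\sim P_{\theta_i}$ independently. The empirical distribution $\pi_{\btheta}=\frac1n\sum_i\delta_{\theta_i}$ of the unknown vector $\btheta$ satisfies a cost constraint, and the estimand is $T(\pi_{\btheta})=\frac1n\sum_ih(\theta_i)$.
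\end{itemize}
The minimax quadratic risks are denoted by $\Riid(n)$ and $\Rdet(n)$. When only \emph{linear estimators}
\begin{equation}\label{eq:lin}
\hat T=\frac1n\sum_{i=1}^ng(X_i)
\end{equation}
are allowed, we write $\Liid(n)$ and $\Ldet(n)$. Le Cam's bound is the largest Bayes risk of a uniform prior on two points:
\begin{equation}\label{eq:LC}
\LC(n)\triangleq\sup_{\pi,\pi'\in\Pi}\frac{(T(\pi)-T(\pi'))^2}{4}\int\frac{2qq'}{q+q'},
\end{equation}
where $q,q'$ are densities of $(\pi P)^{\otimes n}$ and $(\pi'P)^{\otimes n}$.

Let $B$ be uniform on $\{\pm1\}$ and let $W\sim N(0,1)$ be independent of $B$. Writing $\mmse(B|Y)=\EE\,\Var(B|Y)$, define
\begin{equation}\label{eq:kappa}
M(\gamma)\triangleq\mmse(B\,|\,\sqrt\gamma B+W),\qquad \kappa\triangleq\frac1{\max_{\gamma>0}\gamma M(\gamma)}\approx2.085 .
\end{equation}
Our main result is that for every dominated convex model and every $n$,
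\begin{equation}\label{eq:main}
\LC(n)\le\Riid(n)\le\Liid(n)\le\kappa\,\LC(n),
\end{equation}
and that the bound $\Riid(n)\le\kappa\,\LC(n)$ fails for any smaller constant. The extremal example is the estimation of the bias of a coin. In other words, no convex problem, however ill-posed or high-dimensional, is worse for the two-point method than a regular one-dimensional problem.

The proof has two steps. First we dualize the exact quadratic risk of \eqref{eq:lin}, whereas \cite{PW} dualizes the sum of the bias and the standard deviation. The dual variable is a prior that may have many atoms. Reweighting it by the bias of the optimal estimator produces a segment inside $\Pi$ whose Fisher information is controlled at \emph{every} point. Second, we show that a sample from the ends of such a segment is no more informative than one use of a Gaussian channel together with one use of an erasure channel. The comparison is non-asymptotic, which is why the Gaussian constant is valid for all $n$.

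In the deterministic setting, the lower bound of \cite{PW} loses an additive term of order $1/n$, and an example there shows that the $\chi^2$-modulus cannot do better. We replace the variance under the mixture $\pi P$ by the variance conditional on $\theta$. The resulting modulus needs no additive term (Theorem~\ref{thm:det}).

Finally, we determine the rates in the three main applications of \cite{PW} up to constant factors (Theorems~\ref{thm:pop}, \ref{thm:de} and \ref{thm:species}). The optimal estimators are linear, with coefficients given by one explicit contour integral.

\subsection{Related work}

Donoho and Liu \cite{DL91} proved that the Hellinger modulus of continuity gives the minimax rate when it is H\"olderian, with constants that depend on the problem. Juditsky and Nemirovski \cite{JN09} obtained universal constants for a quantile loss by convex programming. The closest work is \cite{PW}, which we quote in its arXiv version. With $\delta_{\chi^2}(t)=\sup\{T(\pi')-T(\pi):\chi^2(\pi'P\|\pi P)\le t^2\}$, it proves under compactness and continuity assumptions that
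\begin{equation}\label{eq:PW}
(1+\sqrt e)^{-2}\,\delta_{\chi^2}(n^{-1/2})^2\le\Riid(n)\le\Liid(n)\le\delta_{\chi^2}(n^{-1/2})^2 .
\end{equation}
The idea of reading a two-point bound off the dual of the bias-variance tradeoff is taken from there. In Gaussian white noise, the reduction to a hardest segment and the comparison of linear and minimax risks go back to \cite{IH84,Donoho94}.

Two further ideas are borrowed. Replacing observations one at a time is the usual proof that the ``less noisy'' order on channels tensorizes \cite{PW17}; that order is characterized through the $\chi^2$-divergence in \cite{MP18}. Our deterministic lower bound combines the information-inequality method of Hodges and Lehmann \cite{HL51} with H\'ajek's projection \cite{Hajek68}.

For the applications, the exponents $a$ were found in \cite{PSW17,PW}. The table lists the power of $\log n$ that multiplies $n^{-a}$ in the quadratic risk.\footnote{We list the lower bounds that the proofs in \cite{PW} give. The statements displayed there have $-2a,-2,-2$; these are slips, and are in general incompatible with our upper bounds. The proofs bound the modulus from below by $t^a/\log\frac1t$ in the first problem and by $t^a/\log^2\frac1t$ in the other two, and these bounds must then be squared. For the species problem this was already noted in \cite{Eriksson}.}
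\begin{center}
\begin{tabular}{lccc}
 & previous lower bound & previous upper bound & this paper\\\hline
Population recovery & $-2$ \cite{PSW17,PW} & $0$ \cite{PSW17} & $-1$\\
Distinct elements & $-4$ \cite{PW} & $0$ \cite{PW} & $-3+a$\\
Species & $-4$ \cite{PW} & $4$ \cite{PW}, \ $-2+\frac a2$ \cite{Eriksson} & $-3+a$
\end{tabular}
\end{center}
Our least favorable priors are built from the extremal functions that \cite{PSW17,PW} found through Hadamard's three-lines theorem. The gain comes from estimating their coefficients in a weighted $\ell_2$ norm, and from a matching oscillatory-integral bound for the estimator.

\subsection{Organization}

Section~\ref{sec:iid} proves \eqref{eq:main} and states the rate for population recovery. Section~\ref{sec:det} treats the deterministic setting and states the rates for the distinct elements and species problems. The three rates are proved together in Section~\ref{sec:pf}. Two technical lemmas are proved in Appendix~\ref{app}.

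\section{Iid setting}\label{sec:iid}

\begin{theorem}\label{thm:main}
Let $\Pi$ be convex and $T$ affine. Assume one of the following.
\begin{enumerate}
\item[(D)] The family $\{\pi P:\pi\in\Pi\}$ is dominated by a $\sigma$-finite measure.
\item[(C)] There is a vector space $\calF$ of functions that contains the constants and is dense in $L_2(\pi P)$ for every $\pi\in\Pi$. Moreover, $\Pi$ is compact in a topology for which $T(\pi)$, $\pi P\phi$ and $\pi P\phi^2$ are continuous for all $\phi\in\calF$.
\end{enumerate}
Then for every $n\ge1$,
\[
\LC(n)\le\Riid(n)\le\Liid(n)\le\kappa\,\LC(n).
\]
The constant is optimal: for estimating a Bernoulli parameter, $\Riid(n)/\LC(n)\to\kappa$. The same limit holds if $\LC(n)$ is replaced by the largest minimax risk of a two-point subproblem.
\end{theorem}

There is also a single-letter version, in terms of the Hellinger affinity $\Aff(Q,Q')=\int\sqrt{dQ\,dQ'}$.

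\begin{corollary}\label{cor:hel}
Let $\omega_n=\sup\{T(\pi')-T(\pi):\Aff(\pi P,\pi'P)^2\ge\frac n{n+1}\}$. Under the assumptions of Theorem~\ref{thm:main},
\[
\frac{\omega_n^2}{4e}\le\Riid(n)\le\Liid(n)\le\frac{\omega_n^2}4\le\delta_{\chi^2}(n^{-1/2})^2 .
\]
\end{corollary}

We comment on the hypotheses and the constant.
\begin{enumerate}
\item Condition (C) is the hypothesis of \cite[Theorem 1]{PW}. Condition (D) involves no topology, and holds for every convex $\Pi$ when $\calX$ is countable or the $P_\theta$ have densities with respect to a common $\sigma$-finite measure.
\item The theorem is false if neither condition is imposed. Let $P$ be the identity kernel, let $\Pi$ consist of the mixtures $(1-t)\mathrm{Unif}[0,1]+t\nu$ with $\nu$ finitely supported, and let $T=t$. Since $|T(\pi)-T(\pi')|^2\le\TV^2\le1-\Aff^2$, we have $\LC(n)=O(1/n)$. But $\Riid(n)=\frac14$, as one sees by taking for $\nu$ the empirical measure of $k\to\infty$ uniform random points.
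\item The theorem implies $\Liid(n)\le\kappa\Riid(n)$. We do not know the best constant in this weaker inequality.
\end{enumerate}

We turn to the proof. The risk of \eqref{eq:lin} is
\begin{equation}\label{eq:risk}
\calR(\pi,g)=\frac1nv_\pi(g)+(T(\pi)-\pi Pg)^2,\qquad v_\pi(g)=\Var_{\pi P}(g),
\end{equation}
with $\calR(\pi,g)=\infty$ if $g\notin L_2(\pi P)$. Lemma~\ref{lem:glue} and Proposition~\ref{prop:dual} below use only two properties of $v_\pi$: it is a continuous nonnegative quadratic form on $L_2(\pi P)$ that vanishes on constants, and it is concave in $\pi$. In Section~\ref{sec:det} we apply them to a different form with these properties.

For a finite $F\subset\Pi$, put $\nu_F=\sum_{\pi\in F}\pi P$. Call $F$ \emph{coercive} if $\max_{\pi\in F}\calR(\pi,g)\to\infty$ as $\|g\|_{L_2(\nu_F)}\to\infty$. In that case this continuous convex function attains its minimum on $L_2(\nu_F)$. For $v_\pi$ as in \eqref{eq:risk}, every finite set is coercive. The following two lemmas are proved in Appendix~\ref{app}.

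\begin{lemma}\label{lem:glue}
Assume (D), and that every finite subset of $\Pi$ is contained in a coercive one. Then
\[
\inf_g\sup_{\pi\in\Pi}\calR(\pi,g)=\sup_{F\text{ coercive}}\ \min_{g\in L_2(\nu_F)}\max_{\pi\in F}\calR(\pi,g).
\]
\end{lemma}

\begin{lemma}\label{lem:M}
Let $\gamma_*$ attain the maximum in \eqref{eq:kappa}. Then $1<\gamma_*<1.52$, and for all $\alpha\ge0$,
\[
M(\alpha)\ge\frac1{\kappa\gamma_*}\,e^{1-\alpha/\gamma_*}.
\]
\end{lemma}

Let $\alpha,\beta\ge0$. We say that $\pi_+,\pi_-\in\Pi$ are \emph{$(\alpha,\beta)$-close on $V$} if for all $\phi\in V$ and all $m\in(-1,1)$,
\begin{equation}\label{eq:close}
n\Big(\frac{\pi_+P\phi-\pi_-P\phi}2\Big)^2\le\Big(\alpha+\frac\beta{1-m^2}\Big)\Big(\frac{1+m}2v_{\pi_+}(\phi)+\frac{1-m}2v_{\pi_-}(\phi)\Big).
\end{equation}
If $V$ is not mentioned, it is the space of bounded measurable functions. We write $\ell(\pi_+,\pi_-)=\frac12(T(\pi_+)-T(\pi_-))$.

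\begin{proposition}[Duality]\label{prop:dual}
Let $F\subset\Pi$ be finite and let $V\subset L_2(\nu_F)$ be a vector space containing the constants. Suppose that $\rho=\min_{g\in V}\max_{\pi\in F}\calR(\pi,g)$ is attained and positive. Then the convex hull of $F$ contains
\begin{enumerate}
\item[(i)] a pair that is $(1,0)$-close on $V$ and has $\ell\ge\sqrt\rho$;
\item[(ii)] a pair that is $(\alpha,\beta)$-close on $V$ and has $\ell^2e^{-\beta}M(\alpha)\ge\rho/\kappa$, for some $\alpha,\beta\in[0,2]$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the least favorable prior.} Let $g$ be a minimizer, and let $\pi_1,\dots,\pi_k$ be the members of $F$ with $\calR(\pi_j,g)=\rho$. As $\phi$ ranges over $V$, the vectors of directional derivatives $(\partial_\phi\calR(\pi_j,g))_{j\le k}$ form a subspace of $\reals^k$. By optimality this subspace misses the open negative orthant, so it is orthogonal to some probability vector. Let $J$ be a random index with that law, and let
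\[
s=\frac{T(\pi_J)-\pi_JPg}{\sqrt\rho}.
\]
Then $|s|\le1$ and $v_{\pi_J}(g)=n\rho(1-s^2)$. In terms of the bilinear form associated with $v_\pi$, the orthogonality reads
\[
\tfrac1n\EE[v_{\pi_J}(g,\phi)]=\sqrt\rho\;\EE[s\,\pi_JP\phi],\qquad\phi\in V.
\]
Take $\phi=1$, then $\phi=g$, and finally apply Cauchy--Schwarz for a general $\phi$. This gives
\begin{equation}\label{eq:kkt}
\EE s=0,\qquad\EE[s\,T(\pi_J)]=\sqrt\rho,\qquad\sqrt n\,\big|\EE[s\,\pi_JP\phi]\big|\le\EE\sqrt{(1-s^2)v_{\pi_J}(\phi)} .
\end{equation}

\emph{Step 2: a family of segments.} Fix $\lambda\ge1$ and define
\[
f=\sqrt{1+(\lambda^2-1)s^2},\qquad Z=\EE f,\qquad\pi_\pm=\frac1Z\EE[(f\pm\lambda s)\pi_J].
\]
Since $f^2-\lambda^2s^2=1-s^2\ge0$ and $\EE s=0$, both $\pi_\pm$ are convex combinations of the $\pi_j$. By \eqref{eq:kkt}, $\ell=\lambda\sqrt\rho/Z$. For $|m|<1$, \eqref{eq:kkt} and Cauchy--Schwarz give
\[
n\Big(\frac{\pi_+P\phi-\pi_-P\phi}2\Big)^2\le I(m)\,\frac{\EE[(f+m\lambda s)v_{\pi_J}(\phi)]}Z,\qquad I(m)\triangleq\frac{\lambda^2}Z\,\EE\frac{1-s^2}{f+m\lambda s}.
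\]
Because $f+m\lambda s=\frac{1+m}2(f+\lambda s)+\frac{1-m}2(f-\lambda s)$ and $v_\pi$ is concave in $\pi$, the factor multiplying $I(m)$ is at most the last factor of \eqref{eq:close}. Next, using $f+m\lambda s\le(1+|m|)f$,
\[
\frac{1-s^2}{f+m\lambda s}=f-m\lambda s-\frac{\lambda^2(1-m^2)s^2}{f+m\lambda s}\le f-m\lambda s-\lambda^2(1-|m|)\frac{s^2}f,
\]
with equality at $m=0$. Hence
\begin{equation}\label{eq:I}
I(m)\le\lambda^2-G+G|m|,\qquad G\triangleq\frac{\lambda^4}Z\,\EE\frac{s^2}f,
\end{equation}
and $\lambda^2-G=I(0)\ge0$. For $\lambda=1$ we have $Z=1$ and $I(m)\le1$, which proves (i). In general $|m|(1-m^2)\le\frac2{3\sqrt3}<0.385$, so the pair is $(\alpha,\beta)$-close on $V$ with
\[
\alpha=\lambda^2-G,\qquad\beta=0.385\,G.
\]

\emph{Step 3: the choice of $\lambda$.} Write $\gamma=\gamma_*\in(1,1.52)$. We take $\lambda^2\in\{1,\gamma\}$, so that $\alpha,\beta\in[0,2]$. By Lemma~\ref{lem:M}, $\ell^2e^{-\beta}M(\alpha)\ge e^\Lambda\rho/\kappa$, where
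\[
\Lambda=\log\frac{\lambda^2}\gamma+1-\frac{\lambda^2}\gamma-2\log Z+\Big(\frac1\gamma-0.385\Big)G .
\]
It remains to make $\Lambda\ge0$. We use the inequality $2x\log x\le x^2-1$ for $x\ge1$.

If $\EE s^2\ge0.4$, take $\lambda=1$. Then $Z=1$ and $G=\EE s^2$, so
\[
\gamma\Lambda=(1-0.385\gamma)\EE s^2-(\gamma\log\gamma-\gamma+1)\ge0.41\cdot0.4-\tfrac12(0.52)^2>0 .
\]

If $\EE s^2<0.4$, take $\lambda^2=\gamma$ and put $S=\EE[s^2/f]$. We have $1\le Z^2\le1+0.52\cdot0.4<1.1^2$. Since $f\le\sqrt\gamma$,
\[
f-1=(\gamma-1)\frac f{f+1}\cdot\frac{s^2}f\le(\gamma-\sqrt\gamma)\frac{s^2}f\le0.29\,\frac{s^2}f .
\]
Thus $2Z\log Z\le(Z+1)(Z-1)\le2.1\cdot0.29\,S=0.609\,S$. The concave function $\gamma(1-0.385\gamma)$ exceeds $0.61$ at both ends of $[1,1.52]$. Therefore
\[
Z\Lambda=\gamma(1-0.385\gamma)S-2Z\log Z\ge0.\qedhere
\]
\end{proof}

\begin{proposition}[Comparison]\label{prop:compare}
Let $\pi_\pm$ be $(\alpha,\beta)$-close, with $v_\pi$ as in \eqref{eq:risk}. Let $B$ be a uniform sign and, given $B$, let $X_1,\dots,X_n$ be iid from $\pi_BP$. Then
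\[
\mmse(B|X_1,\dots,X_n)\ge e^{-\beta}M(\alpha).
\]
\end{proposition}

\begin{proof}
First let $B$ have an arbitrary mean $m\in(-1,1)$ and variance $u=1-m^2$. For bounded $\phi$ put $x=\frac12(\pi_+P\phi-\pi_-P\phi)$. Then
\[
\EE(B-\phi(X_1))^2\ge\EE\,\Var(\phi(X_1)|B)+u(1-x)^2,
\]
and by \eqref{eq:close} the first term is at least $nx^2/(\alpha+\beta/u)$ (if $\alpha=\beta=0$, then $x=0$). Minimizing over $x$ gives
\begin{equation}\label{eq:one}
\mmse(B|X_1)\ge\frac u{1+(\alpha u+\beta)/n}.
\end{equation}

Now let $Y_1,\dots,Y_n$ be iid given $B$, and independent of the $X_i$ given $B$. Each $Y_i$ has two conditionally independent components. The first is $\sqrt{\alpha/n}\,B+W_i$ with $W_i\sim N(0,1)$. The second is an erasure symbol with probability $e^{-\beta/n}$ and equals $B$ otherwise. Using the best affine estimator when an erasure occurs,
\[
\mmse(B|Y_1)\le e^{-\beta/n}\frac u{1+\alpha u/n}\le\frac u{1+(\alpha u+\beta)/n}\le\mmse(B|X_1).
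\]
This holds for every prior on $B$, trivially so for $m=\pm1$. Apply it to the posterior of $B$ given $X_1,\dots,X_{i-1},Y_{i+1},\dots,Y_n$. It shows that replacing $X_i$ by $Y_i$ does not increase the mean-square error. After $n$ replacements, for uniform $B$,
\[
\mmse(B|X_1,\dots,X_n)\ge\mmse(B|Y_1,\dots,Y_n)=e^{-\beta}M(\alpha).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first two inequalities are immediate. Let $0<\rho<\Liid(n)$. We claim that $\Pi$ contains pairs as in (i) and (ii) of Proposition~\ref{prop:dual}, for this $\rho$ and for the space of all bounded functions. Under (D), this follows from Lemma~\ref{lem:glue} and Proposition~\ref{prop:dual} with $V=L_2(\nu_F)$.

Under (C), let $V\subset\calF$ be a finite-dimensional subspace containing the constants. Choose a finite $F_0\subset\Pi$ such that every $\nu_{F_0}$-null element of $V$ is null under all $\pi P$. Modulo these elements, the sets $\{g\in V:\max_{\pi\in F}\calR(\pi,g)\le\rho\}$, for finite $F\supset F_0$, are compact and decrease with $F$. Their intersection is empty because $\rho<\Liid(n)$, so one of them is empty. Proposition~\ref{prop:dual} now shows that the set of $(\pi_+,\pi_-,\alpha,\beta)\in\Pi^2\times[0,2]^2$ satisfying (ii) on $V$ is nonempty. This set is closed by (C), and it decreases with $V$. By compactness, one quadruple satisfies (ii) on all of $\calF$. Since $\calF$ is dense in $L_2(\frac12(\pi_++\pi_-)P)$, inequality \eqref{eq:close} extends to all bounded functions. The argument for (i) is the same, and the claim follows.

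The Bayes risk of the uniform prior on the pair in (ii) equals $\ell^2\,\mmse(B|X_1,\dots,X_n)$. By Proposition~\ref{prop:compare} it is at least $\rho/\kappa$. Hence $\Liid(n)\le\kappa\,\LC(n)$.

For optimality, consider the Bernoulli model, where $\Riid(n)=\frac1{4(1+\sqrt n)^2}$ \cite{HL50}. Take any sequence of pairs $p_n\pm\ell_n/\sqrt n$ with $\ell_n\ge0$, and let $r_n$ be the minimax risk of the $n$th pair. It suffices to show that $\limsup nr_n\le\frac1{4\kappa}$. Passing to a subsequence, assume $p_n\to p$ and $\ell_n\to\ell\in[0,\infty]$, and put $\sigma^2=p(1-p)$.
\begin{itemize}
\item If $\ell=\infty$, round the sample mean $\bar X$ to the nearer hypothesis. Hoeffding's inequality gives $nr_n\le4\ell_n^2e^{-2\ell_n^2}\to0$.
\item If $\ell<\infty$ and $\sigma=0$, the estimator $\bar X$ gives $nr_n\to0$.
\item Otherwise, use $p_n+\frac{\ell_n}{\sqrt n}\tanh(\ell\sqrt n(\bar X-p_n)/\sigma^2)$. By the central limit theorem, $n$ times its risk at either point tends to $\ell^2M(\ell^2/\sigma^2)\le\sigma^2/\kappa\le\frac1{4\kappa}$.\qedhere
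\end{itemize}
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hel}]
For any two densities, Cauchy--Schwarz gives
\begin{equation}\label{eq:aff}
1-\chi^2\Big(q\,\Big\|\,\frac{q+q'}2\Big)=\int\frac{2qq'}{q+q'}\ge\Big(\int\sqrt{qq'}\Big)^2 .
\end{equation}
Since the affinity tensorizes, $\LC(n)\ge\frac14\omega_n^2(1+\frac1n)^{-n}\ge\frac{\omega_n^2}{4e}$. Applying \eqref{eq:aff} to a single observation gives $\omega_n/2\le\delta_{\chi^2}(n^{-1/2})$.

For $0<\rho<\Liid(n)$, take the $(1,0)$-close pair with $\ell\ge\sqrt\rho$ from the previous proof, and let $q_\pm$ be densities of $\pi_\pm P$. Dividing \eqref{eq:one} by $u$ gives
\[
\int\frac{q_+q_-}{\frac{1+m}2q_++\frac{1-m}2q_-}\ge\frac1{1+(1-m^2)/n}.
\]
Put $m=\cos U$ with $U$ a uniform angle, and average. The left side becomes $\int\sqrt{q_+q_-}$ and the right side becomes $(1+1/n)^{-1/2}$. Hence $\omega_n\ge2\sqrt\rho$.
\end{proof}

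\subsection{Application: Population recovery}

In lossy population recovery, each bit of a random string in $\{0,1\}^d$ is erased independently with probability $1-p$, and one estimates the probability of the all-zero string. As in \cite[Section 2.2]{PW}, we record only the number of observed ones. Thus $\Theta=\{0,\dots,d\}$, $P_\theta=\Binom(\theta,p)$, $\Pi$ contains all distributions on $\Theta$, and $T(\pi)=\pi(\{0\})$. Let $R^*(n,d)$ be the minimax risk, which is of order $1/n$ when $p\ge\frac12$ \cite{PSW17}.

\begin{theorem}\label{thm:pop}
Fix $p\in(0,\frac12)$. As $n\to\infty$, uniformly over $d\ge n$,
\[
R^*(n,d)\asymp\frac{n^{-\frac p{1-p}}}{\log n}.
\]
\end{theorem}

\section{Deterministic setting}\label{sec:det}

Let $h:\Theta\to\reals$ and $T(\pi)=\int h\,d\pi$. Let $c:\Theta\to[0,\infty)$ be a cost function with $c(\theta_0)=0$ for some $\theta_0$. A vector $\btheta\in\Theta^n$ is \emph{feasible} if $\sum_ic(\theta_i)\le n$, and the risks $\Rdet(n)$ and $\Ldet(n)$ are taken over feasible vectors. Under (C), it is shown in \cite{PW} that
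\begin{equation}\label{eq:PWdet}
\frac1{2400}\delta_{\chi^2}(n^{-1/2})^2-\frac{K_V}{2n}\le\Rdet(n)\le\delta_{\chi^2}(n^{-1/2})^2,
\end{equation}
where $K_V$ is the supremum of $\Var_\pi(h)$ over the priors with mean cost at most $1$. The lower bound is void if $K_V=\infty$. The upper bound can be off by an arbitrary factor, because the $\chi^2$-modulus charges for randomness in $\btheta$ that is absent here.

We therefore use, throughout this section, the conditional variance
\[
v_\pi(\phi)\triangleq\int\Var_{P_\theta}(\phi)\,\pi(d\theta).
\]
Let $\Pi_b$ be the set of finitely supported distributions on $\{\theta:c(\theta)\le b\}$ with $\int c\,d\pi\le1$. Define
\[
\delta_b(t)\triangleq\sup\big\{|T(\pi')-T(\pi)|:\ \pi,\pi'\in\Pi_b,\ (\pi'P\phi-\pi P\phi)^2\le t^2v_\pi(\phi)\text{ for all bounded }\phi\big\}.
\]
Since $v_\pi(\phi)\le\Var_{\pi P}(\phi)$, we have $\delta_b\le\delta_{\chi^2}$.

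\begin{theorem}\label{thm:det}
Suppose that $\{P_\theta\}$ is dominated by a $\sigma$-finite measure. Then for every $h$ and every $n\ge1$,
\[
\frac1{1024}\,\delta_{n/2}(n^{-1/2})^2\le\Rdet(n)\le\Ldet(n)\le\delta_n(n^{-1/2})^2 .
\]
In particular, if $c$ takes no value in $(n/2,n]$, the two moduli coincide and determine the risk within a universal factor. If $c\equiv0$, the constant $1024$ can be replaced by $16$.
\end{theorem}

The condition on $c$ holds for unconstrained problems, for $k$-sparse vectors with $k\ge2$, and for bounded costs once $n\ge2\sup c$. We do not claim that the constants are optimal. The first example below shows the gain over \eqref{eq:PWdet}. The second shows that the condition on $c$ cannot simply be dropped.

\begin{example}
Take $\Theta=\calX=\{0,1\}$, $h(\theta)=\theta$ and $c\equiv0$, and let $P$ flip its input with probability $\tau<\frac12$. This is the example given in \cite{PW} to show that $\Rdet(n)\asymp\delta_{\chi^2}(n^{-1/2})^2$ can fail. Here $v_\pi(\phi)=\tau(1-\tau)(\phi(1)-\phi(0))^2$, so Theorem~\ref{thm:det} gives $\Rdet(n)\asymp\min\{1,\frac{\tau(1-\tau)}{n(1-2\tau)^2}\}$ uniformly in $\tau$ and $n$.
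\end{example}

\begin{example}
Let $n\ge2$, $\Theta=\calX=\{0,1,2\}$, $c=(0,1,n)$ and $h=(0,0,n)$. Let $P_0=\delta_0$, $P_1=(1-\frac1n)\delta_1+\frac1n\delta_2$ and $P_2=\delta_2$. A feasible vector either lies in $\{0,1\}^n$ and has $T=0$, or consists of one $2$ and $n-1$ zeros and has $T=1$. Output $1$ if the sample consists of one $2$ and $n-1$ zeros, and output $0$ otherwise. This shows $\Rdet(n)\le1/n$.

Now suppose that $\sum_ig(X_i)$ has maximal risk $\rho$. The zero vector and the vector with a single $2$ force $g(2)\ge1-2\sqrt\rho$. The all-ones vector forces $|P_1g|\le\sqrt\rho/n$ and $(g(2)-P_1g)^2\le n\Var_{P_1}(g)\le\rho$, so $g(2)\le2\sqrt\rho$. Hence $\Ldet(n)\ge\frac1{16}$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
\emph{Upper bound.} Define $\calR$ by \eqref{eq:risk} with the present $v_\pi$. For feasible $\btheta$ we have $\pi_{\btheta}\in\Pi_n$, and the risk of \eqref{eq:lin} at $\btheta$ is exactly $\calR(\pi_{\btheta},g)$.

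Given a finite subset of $\Pi_n$, add to it $\delta_{\theta_0}$ and $(1-\frac1n)\delta_{\theta_0}+\frac1n\delta_\theta$ for each $\theta$ charged by one of its members. The risks at the added priors control $P_\theta g$ and $\Var_{P_\theta}(g)$ for all these $\theta$, so the enlarged set is coercive. By Lemma~\ref{lem:glue} and Proposition~\ref{prop:dual}(i), for each $0<\rho<\Ldet(n)$ there is a $(1,0)$-close pair in $\Pi_n$ with $\ell\ge\sqrt\rho$. By \eqref{eq:close} with $m=0$, the priors $\pi=\frac12(\pi_++\pi_-)$ and $\pi'=\pi_+$ are admissible in the definition of $\delta_n(n^{-1/2})$. Thus $\delta_n(n^{-1/2})\ge\sqrt\rho$.

\emph{Lower bound.} Let $\hat T$ have risk at most $R<\infty$ at every feasible vector. Put $\bias(\btheta)=\EE_{\btheta}\hat T-T(\pi_{\btheta})$ for feasible $\btheta$, and $\bias(\btheta)=0$ otherwise, so that $|\bias|\le\sqrt R$. Let $\pi,\pi'$ be admissible for $\delta_{n/2}(n^{-1/2})$ and let $\Delta=T(\pi')-T(\pi)$. With $\eta=\frac14$, set
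\[
D=\eta(\pi'-\pi),\qquad\pi_u=(1-\eta)\delta_{\theta_0}+\eta\pi+uD,\qquad0\le u\le1 .
\]
Write $\EE_u$ for expectation over $\btheta\sim\pi_u^{\otimes n}$. Define the cutoff $\xi=(1-\frac2n\sum_jc(\theta_j))_+$, and let $\xi_i$ be the same expression with the term $j=i$ omitted.

The function $\Psi(u)=\EE_u[\xi\cdot\bias]$ is a polynomial in $u$, bounded by $\sqrt R$ on $[0,1]$, and
\[
\Psi'(u)=\sum_i\EE_u\int\xi\cdot\bias\;D(d\theta_i).
\]
We have $|\xi-\xi_i|\le\frac2nc(\theta_i)$ and $\int c\,d|D|\le2\eta$. So replacing $\xi$ by $\xi_i$ in the $i$th term, for every $i$, changes the sum by at most $4\eta\sqrt R$.

Fix $i$ and values $(\theta_j)_{j\ne i}$ with $\xi_i>0$. Since the priors are supported on $\{c\le n/2\}$, every value of $\theta_i$ that they charge gives a feasible vector. Let $\phi_i(x)$ be the expectation of $\hat T$ when $X_i=x$ and $X_j\sim P_{\theta_j}$ for $j\ne i$. This function does not depend on $\theta_i$, and it is square integrable under each relevant $P_{\theta_i}$. Since $D$ has total mass zero,
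\[
\int\bias\;D(d\theta_i)=DP\phi_i-\frac{\eta\Delta}n .
\]
Admissibility extends to $\phi_i$ by truncation. Together with $\pi_u\ge\eta(1-u)\pi$ it gives
\[
(DP\phi_i)^2\le\frac{\eta^2}nv_\pi(\phi_i)\le\frac\eta{n(1-u)}v_{\pi_u}(\phi_i).
\]
For feasible $\btheta$, the centered variables $\phi_i(X_i)-P_{\theta_i}\phi_i$ are orthogonal projections of $\hat T-\EE_{\btheta}\hat T$ onto mutually orthogonal subspaces. Hence $\sum_i\xi_i^2\Var_{P_{\theta_i}}(\phi_i)\le\Var_{\btheta}(\hat T)\le R$. By Cauchy--Schwarz,
\[
\sum_i\EE_u\big[\xi_i|DP\phi_i|\big]\le\Big(\frac\eta{1-u}\,\EE_u\sum_i\xi_i^2\Var_{P_{\theta_i}}(\phi_i)\Big)^{1/2}\le\sqrt{\frac{\eta R}{1-u}} .
\]
Altogether, $|\Psi'(u)+\eta\Delta\,\EE_u\xi_1|\le4\eta\sqrt R+\sqrt{\eta R/(1-u)}$. Since $\EE_u\xi_1\ge1-2\eta$, integration over $[0,1]$ yields
\[
\eta(1-2\eta)|\Delta|\le(2+4\eta+2\sqrt\eta)\sqrt R,
\]
that is, $|\Delta|\le32\sqrt R$. If $c\equiv0$, then $\xi=\xi_i=1$ and we may take $\eta=1$. The same computation then gives $|\Delta|\le4\sqrt R$.
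\end{proof}

\subsection{Application: Distinct elements problem}

An urn holds at most $n$ balls, of which $\theta_i$ have color $i\in\{1,\dots,n\}$. Each ball is seen independently with probability $p$, so that $X_i\sim\Binom(\theta_i,p)$. The estimand is $\frac1n\sum_i\indc{\theta_i\ge1}$. The risk is of order $1/n$ when $p\ge\frac12$ \cite{PW}.

\begin{theorem}\label{thm:de}
Fix $p\in(0,\frac12)$. As $n\to\infty$,
\[
\Rdet(n)\asymp n^{-\frac p{1-p}}(\log n)^{-3+\frac p{1-p}}.
\]
The rate is attained by a linear estimator that assigns weight zero to unobserved colors.
\end{theorem}

\subsection{Application: Fisher's species problem}

Let $(p_x)$ be an unknown distribution on a countably infinite alphabet. In the Poissonized model of \cite{OSW16,PW}, the present and future counts are $X_x\sim\Poi(np_x)$ and $X_x'\sim\Poi(rnp_x)$, all independent. From the present counts one predicts $U=\sum_x\indc{X_x=0,\,X'_x>0}$. Define
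\[
\calE_n(r)=\inf_{\hat U}\sup_{(p_x)}\frac{\EE(\hat U-U)^2}{(rn)^2}.
\]
This is of order $1/n$ when $r\le1$ \cite{PW}.

\begin{theorem}\label{thm:species}
Fix $r>1$. As $n\to\infty$,
\[
\calE_n(r)\asymp n^{-\frac2{r+1}}(\log n)^{-3+\frac2{r+1}}.
\]
The rate is attained by an estimator of the form $-\sum_{x:X_x\ge1}g(X_x)$.
\end{theorem}

\section{Additional proofs}\label{sec:pf}

We treat the two kernels together, with the following notation.
\begin{center}
\begin{tabular}{lcccccc}
 & $\Theta$ & $P_\theta$ & $h(\theta)$ & $\tau$ & $w_0$ & $e_w(\theta)$\\\hline
binomial, $p<\frac12$ & $\integers_+$ & $\Binom(\theta,p)$ & $\indc{\theta=0}$ & $p$ & $2p$ & $(1-2p/w)^\theta$\\
Poisson, $r>1$ & $\reals_+$ & $\Poi(\theta)$ & $e^{-(1+r)\theta}$ & $0$ & $\frac2{1+r}$ & $e^{-2\theta/w}$
\end{tabular}
\end{center}
In both cases $\tau<w_0<1$, $e_w(\theta)=\EE_{X\sim P_\theta}(1-2/w)^X$ and $h=e_{w_0}$. Moreover $|e_w(\theta)|\le1$ for $\Re w\ge\tau$, $w\ne0$. The exponent in our theorems is $a=\frac{w_0-\tau}{1-\tau}\in(0,1)$. For a parameter $L\ge1$, put $N=e^{2L(1-\tau)}$, so that
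\[
e^{L(1-w_0)}=N^{(1-a)/2},\qquad e^{-L(w_0-\tau)}=N^{-a/2}.
\]
Implied constants, and constants denoted by $C$, depend only on $p$ or $r$ unless stated otherwise.

\subsection{Construction of the estimator}

\begin{lemma}\label{lem:est}
For every $L\ge1$ there is $g:\integers_+\to\reals$ with $g(0)=1$ such that, for all $j\ge1$ and $\theta\in\Theta$,
\[
|g(j)|\lesssim\frac{N^{(1-a)/2}}{\sqrt L}\min\Big\{1,\frac jL\Big\},\qquad|P_\theta g-h(\theta)|\lesssim\frac{N^{-a/2}}{\sqrt L}\min\Big\{1,\frac\theta L\Big\}.
\]
\end{lemma}

\begin{proof}
Let $\psi(w)$ be the constant multiple of $(w-1)^4(w-\tau)^4(2-w)^{-9}$ with $\psi(w_0)=1$. Define
\[
H(w)=e^{L(w-w_0)}\frac{\psi(w)}{w-w_0},\qquad g(j)=\frac1{2\pi i}\int_{\Re w=1}\Big(1-\frac2w\Big)^jH(w)\,dw .
\]
The values $g(j)$ are real by conjugate symmetry. Since $H(w)=O(|w|^{-2})$ in $\{\Re w\le1\}$, we may take the expectation under the integral and move the contour across the pole at $w_0$. This gives
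\begin{equation}\label{eq:bias}
P_\theta g-h(\theta)=\frac1{2\pi i}\int_{\Re w=\tau}e_w(\theta)H(w)\,dw .
\end{equation}
(In the Poisson case, move to $\Re w=\varepsilon$ and let $\varepsilon\downarrow0$.) For $\theta=0$ the right side vanishes, as one sees by closing the contour to the left. Thus $g(0)=1$.

Write $w=\sigma+iy$, with $\sigma=1$ for $g(j)$ and $\sigma=\tau$ for \eqref{eq:bias}. Each of the two integrals equals $\frac1{2\pi}e^{L(\sigma-w_0)}\mathcal I(A)$, where
\[
\mathcal I(A)=\int_\reals e^{iLy}E(y)A(y)\,dy,\qquad A(y)=\frac{\psi(\sigma+iy)}{\sigma+iy-w_0}.
\]
Here $E$ stands for $(1-2/w)^j$ or $e_w(\theta)$. For $y\ne0$ it satisfies
\[
|E|=1,\qquad E'=-\frac{iK}{\sigma^2+y^2}\,E,
\]
with $K=2j$ in the first case, and $K=2p\theta$ (binomial) or $K=2\theta$ (Poisson) in the second.

Call a rational function \emph{admissible} if it has no real pole, vanishes at $0$, and is $O(y^{-2})$ at infinity. We claim that for every admissible $A$,
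\begin{equation}\label{eq:osc}
|\mathcal I(A)|\le C_AL^{-1/2}\quad\text{uniformly in }K\ge0 .
\end{equation}
We use van der Corput's lemma \cite[Chapter VIII, \S1.2]{Stein}. It states that if a real phase $\varphi$ satisfies $|\varphi^{(k)}|\ge\mu$ on an interval, with $k=2$, or with $k=1$ and $\varphi'$ monotone, then $|\int e^{i\varphi}A|\le C\mu^{-1/k}(\sup|A|+\int|A'|)$ on that interval, with $C$ absolute.

Our phase has $\varphi'(y)=L-K/(\sigma^2+y^2)$. On a dyadic interval $[Y,2Y]$ we have $\sup|A|+\int|A'|\le C_A\min\{Y,Y^{-2}\}$, and $K/(\sigma^2+y^2)$ varies by a factor of at most $4$. So one of two things happens on the whole interval. Either this quantity is at most $L/2$, and then $\varphi'\ge L/2$ is monotone. Or it is at least $L/8$, and then
\[
\varphi''=\frac{2y}{\sigma^2+y^2}\cdot\frac K{\sigma^2+y^2}\gtrsim L\min\{Y,Y^{-1}\}.
\]
In both cases the interval contributes at most $C_AL^{-1/2}\min\{Y^{1/2},Y^{-3/2}\}$. Summing over dyadic $Y$, and arguing in the same way for $y<0$, proves \eqref{eq:osc}.

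If in addition $A$ vanishes to order at least $3$ at $0$, then $A'$ and $A/(\sigma^2+y^2)$ are admissible. Integration by parts gives
\begin{equation}\label{eq:osc2}
|\mathcal I(A)|=\frac1L\Big|\mathcal I(A')-iK\,\mathcal I\Big(\frac A{\sigma^2+y^2}\Big)\Big|\le C_A(1+K)L^{-3/2}.
\end{equation}
Our $A$ vanishes to order $4$. So \eqref{eq:osc} and \eqref{eq:osc2} prove the lemma for $j\ge1$ and for $\theta\ge1$. In the Poisson case with $\theta\le1$, we have $\partial_\theta\mathcal I(A)=2i\,\mathcal I(A/y)$, which is $O(L^{-3/2})$ by \eqref{eq:osc2}. Since $\mathcal I(A)=0$ at $\theta=0$, this covers the remaining range.
\end{proof}

\subsection{Construction of the priors}

\begin{lemma}\label{lem:prior}
There is a constant $\eta_0>0$ such that for all $L\ge1$ and $0<\eta\le\eta_0$ there are distributions $\pi_\pm$ on $\Theta$ with
\begin{gather*}
\int h\,d\pi_+-\int h\,d\pi_-\gtrsim\frac{\eta N^{-a/2}}{\sqrt L},\qquad\chi^2(\pi_+P\|\pi_-P)\lesssim\frac\eta N,\\
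\int\theta\,d\pi_\pm\lesssim\eta L,\qquad\pi_\pm(\theta>d)\lesssim(L/d)^{3/2}\quad\text{for all }d\ge1 .
\end{gather*}
\end{lemma}

\begin{proof}
We first construct a real signed measure $D$ on $\Theta$. We also write $D(\theta)$ for its density with respect to counting or Lebesgue measure, and $d\theta$ for that measure. The required properties are
\begin{equation}\label{eq:D}
\begin{gathered}
D(\Theta)=0,\qquad\int h\,dD\asymp N^{-a/2},\\
\int\Big(1+\frac\theta L\Big)^4D(\theta)^2\,d\theta\lesssim1,\qquad\sum_{j\ge0}\Big(1+\frac jL\Big)^4(DP)(j)^2\lesssim\frac1N .
\end{gathered}
\end{equation}

In the binomial case, define $D$ by
\[
\Phi(z)=\sum_\theta D(\theta)z^\theta=(1-z)^4\exp\Big(-Lp\,\frac{1+z}{1-z}\Big).
\]
On the unit disk the exponential has modulus at most $1$, so $|\Phi|\lesssim1$ and $|\Phi''|\lesssim L^2$. Parseval's identity gives the third property. In particular $D$ is summable, $D(\Theta)=\Phi(1^-)=0$, and $\int h\,dD=e^{-Lp}=N^{-a/2}$.

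In the Poisson case, let
\[
\Phi(z)=z^4(1+z)^{-5}e^{-2L/z},\qquad\Re z>0 .
\]
Here $|\Phi|\lesssim|1+z|^{-1}$ and $|\Phi''|\lesssim L^2|1+z|^{-1}$. The Paley--Wiener theorem states that the Laplace transform is, up to a constant, an isometry from $L_2(\reals_+)$ onto the Hardy space $H^2$ of the right half-plane. Hence $\Phi(z)=\int e^{-z\theta}D(\theta)\,d\theta$ for a real $D$, and $\Phi''$ is the transform of $\theta^2D(\theta)$. This gives the third property. Also $D(\Theta)=\Phi(0^+)=0$ and $\int h\,dD=\Phi(1+r)\asymp N^{-a/2}$.

The generating function $\sum_j(DP)(j)\zeta^j$ equals $\Phi(1-p+p\zeta)$ in the first case and $\Phi(1-\zeta)$ in the second. In both cases it is
\[
N^{-1/2}\,k(\zeta)\,(1-\zeta)^4\exp\Big(-L\,\frac{1+\zeta}{1-\zeta}\Big),
\]
with $k(\zeta)=p^4$ or $k(\zeta)=(2-\zeta)^{-5}$. On the disk it is $O(N^{-1/2})$ and its second derivative is $O(L^2N^{-1/2})$. Parseval's identity gives the last property in \eqref{eq:D}.

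By Cauchy--Schwarz and \eqref{eq:D}, the measure $L^{-1/2}|D|$ has total mass $O(1)$, first moment $O(L)$, and mass $O((L/d)^{3/2})$ on $\{\theta>d\}$.

Next, let $\mu_i$ be the geometric law (binomial case) or exponential law (Poisson case) for which $\mu_iP$ is geometric on $\integers_+$ with mean $2^iL$. Let $\mu=\frac78\sum_{i\ge0}8^{-i}\mu_i$. Its second moment is $O(L^2)$, so it obeys the same three bounds. For $j\le2^iL$ we have $(\mu_iP)(j)\ge(2e\,2^iL)^{-1}$. Taking the least such $i$ gives
\begin{equation}\label{eq:mu}
(\mu P)(j)\gtrsim L^{-1}(1+j/L)^{-4}.
\end{equation}

Finally, set
\[
\pi_\pm=\eta\big(\mu+L^{-1/2}(|D|\pm D)\big)+t\,\delta_0,\qquad t=1-\eta\big(1+L^{-1/2}|D|(\Theta)\big).
\]
For small $\eta_0$ we have $t\ge0$, so these are probability measures. The separation, mean and tail bounds follow from the above. By \eqref{eq:D} and \eqref{eq:mu},
\[
\chi^2(\pi_+P\|\pi_-P)\le\sum_j\frac{4\eta^2L^{-1}(DP)(j)^2}{\eta\,(\mu P)(j)}\lesssim\frac\eta N.\qedhere
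\]
\end{proof}

\subsection{Proof of Theorems~\ref{thm:pop}, \ref{thm:de} and \ref{thm:species}}

In all three proofs $L\asymp\log n$.

\begin{proof}[Proof of Theorem~\ref{thm:pop}]
Take $N=n$. By Lemma~\ref{lem:est}, the estimator \eqref{eq:lin} has squared bias $O(n^{-a}/L)$ and variance $O((1+n^{1-a}/L)/n)$. This proves the upper bound.

For the lower bound, take $\eta$ to be a small constant in Lemma~\ref{lem:prior}, so that $\TV((\pi_+P)^{\otimes n},(\pi_-P)^{\otimes n})\le\frac12$. Replace $\theta$ by $\min\{\theta,d\}$ in both priors. This leaves $T$ unchanged, and it changes the law of the sample by $O(n(L/n)^{3/2})=o(1)$ in total variation. The two-point bound gives $R^*(n,d)\gtrsim n^{-a}/L$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:de} and \ref{thm:species}]
Take $N=n/\log n$. The claimed rate is then of order $N^{-a}L^{-3}$, which is much larger than $1/n$.

\emph{Upper bounds.} Since $\min\{1,x\}^2\le x$, Lemma~\ref{lem:est} gives
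\begin{equation}\label{eq:bv}
g(j)^2\lesssim jN^{1-a}L^{-2}\quad(j\ge1),\qquad|P_\theta g-h(\theta)|\lesssim\theta N^{-a/2}L^{-3/2}.
\end{equation}
For distinct elements, use $\frac1n\sum_i(1-g(X_i))$ and recall that $g(0)=1$. Since $\sum_i\EE X_i\le\sum_i\theta_i\le n$, its risk is at most a constant times
\begin{equation}\label{eq:total}
N^{-a}L^{-3}+\frac{1+N^{1-a}L^{-2}}n\asymp N^{-a}L^{-3}.
\end{equation}
For species, put $\theta_x=np_x$ and $\hat U=-\sum_{x:X_x\ge1}g(X_x)$. The error $\hat U-U$ is the sum of the independent variables
\[
-g(X_x)\indc{X_x\ge1}-\indc{X_x=0,\,X'_x>0}.
\]
The $x$th of these has mean $h(\theta_x)-P_{\theta_x}g$. By \eqref{eq:bv}, its second moment is $O(\theta_x(1+N^{1-a}L^{-2}))$. Since $\sum_x\theta_x=n$, the normalized risk is again bounded by a constant times \eqref{eq:total}.

\emph{Lower bounds.} Apply Lemma~\ref{lem:prior} with $\eta=\varepsilon/L$, where $\varepsilon$ is a small constant. Put $t_\pm=\int h\,d\pi_\pm$ and $\Delta=t_+-t_-$. Then $\Delta^2\gtrsim\varepsilon^2N^{-a}L^{-3}$, so $n\Delta^2\to\infty$. Under hypothesis $\pm$, draw $\theta_1,\dots,\theta_n$ iid from $\pi_\pm$ and $X_i\sim P_{\theta_i}$. Since $n\chi^2(\pi_+P\|\pi_-P)\lesssim\varepsilon$, the two laws of $(X_1,\dots,X_n)$ are within $C\sqrt\varepsilon$ in total variation. By Markov's inequality, the event $\mathcal A=\{\sum_i\theta_i\le n/2\}$ has probability at least $1-C\varepsilon$ under each hypothesis.

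Suppose that the normalized minimax risk is $o(\Delta^2)$ along a subsequence. We construct a test whose two error probabilities are at most $C\sqrt\varepsilon+o(1)$. For small $\varepsilon$ this is a contradiction, which proves the lower bounds.

For distinct elements, $\btheta$ is feasible on $\mathcal A$, and $\frac1n\sum_ih(\theta_i)=t_\pm+O_P(n^{-1/2})$. The estimand is $1-\frac1n\sum_ih(\theta_i)$, so it suffices to compare the estimate with $1-\frac12(t_++t_-)$.

For species, on $\mathcal A$ define $p_i=\theta_i/n$ for $1\le i\le n$, and give the remaining mass to an extra symbol $0$. The tester does not observe its count $X_0\sim\Poi(n-\sum_i\theta_i)$, and instead simulates it from $\Poi((n-\sum_{i\ge1}X_i)_+)$. Recall that
\[
\TV(\Poi(\lambda),\Poi(\lambda'))\le|\sqrt\lambda-\sqrt{\lambda'}|\le|\lambda-\lambda'|/\sqrt\lambda .
\]
So on $\mathcal A$ the simulated count can be coupled to agree with $X_0$, except with probability at most
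\[
\sqrt{2/n}\;\EE\Big|\sum_{i\ge1}(X_i-\theta_i)\Big|\le\sqrt{2\,\EE\theta_1}\le C\sqrt\varepsilon .
\]
Finally, $U$ differs by at most $1$ from
\[
\#\{1\le i\le n:X_i=0\}-\#\{1\le i\le n:X_i=X_i'=0\}.
\]
The first count is observed, and the second is distributed as $\Binom(n,t_\pm)$. Thus a prediction of $U$ with error $o_P(n\Delta)$ yields an estimate of $t_\pm$ with error $o_P(\Delta)$, and hence the required test.
\end{proof}

\appendix

\section{Proof of technical results}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:glue}]
Let $\rho$ denote the right-hand side. The inequality ``$\ge$'' is clear, so assume $\rho<\infty$. Let $g_F$ be a minimizer for each coercive $F$. The coercive sets are directed by inclusion; pass to a universal subnet of $(g_F)$.

Each $\pi\in\Pi$ lies in some coercive $F_0$, and for $F\supset F_0$ the functions $g_F$ are bounded in $L_2(\pi P)$. Hence the subnet converges weakly in $L_2(\pi P)$ to some $g_\pi$. A continuous convex function is weakly lower semicontinuous, so $\calR(\pi,g_\pi)\le\rho$.

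If $\bar\pi=\frac12(\pi+\pi')$, the natural map $L_2(\bar\pi P)\to L_2(\pi P)$ is bounded, so $g_{\bar\pi}=g_\pi$ holds $\pi P$-a.e. The same is true for $\pi'$. Let $\nu$ be the dominating measure and $S_\pi=\{d(\pi P)/d\nu>0\}$. We have shown that $g_\pi=g_{\pi'}$ holds $\nu$-a.e.\ on $S_\pi\cap S_{\pi'}$.

Since $\nu$ is $\sigma$-finite, there are countably many $\pi_k$ such that $\bigcup_kS_{\pi_k}$ contains every $S_\pi$ up to a $\nu$-null set \cite{HS49}. Put $g=g_{\pi_k}$ on $S_{\pi_k}\setminus\bigcup_{j<k}S_{\pi_j}$, and $g=0$ elsewhere. Then $g=g_\pi$ holds $\pi P$-a.e.\ for every $\pi$, and so $\sup_\pi\calR(\pi,g)\le\rho$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:M}]
In this proof $\pi=3.14\ldots$. If $q_\pm$ are the densities of $N(\pm\sqrt\gamma,1)$, then $M(\gamma)=\int\frac{2q_+q_-}{q_++q_-}=e^{-\gamma/2}\,\EE\sech(\sqrt\gamma W)$. Using $\sech y=\int_0^\infty\cos(xy)\sech(\pi x/2)\,dx$, we get
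\[
M(\gamma)=\int_0^\infty e^{-\gamma(1+x^2)/2}\sech(\pi x/2)\,dx .
\]
Thus $M$ is log-convex, and $\gamma M(\gamma)$ attains its maximum. At a maximizer $\gamma=\gamma_*$ we have $(\log M)'(\gamma)=-1/\gamma$ and $M(\gamma)=1/(\kappa\gamma)$. The tangent line to $\log M$ at $\gamma$ gives the claimed inequality.

To locate $\gamma$, put $z=\pi x/2$ and let $\langle\cdot\rangle$ denote the average with respect to the weight $e^{-\gamma x^2/2}\sech z$ on $(0,\infty)$. Stationarity says that $\gamma\langle x^2\rangle=2-\gamma$. Integration by parts gives
\[
\langle\phi'\rangle=\big\langle\phi\cdot(\gamma x+\tfrac\pi2\tanh z)\big\rangle
\]
for $\phi=x$ and for $\phi=\tanh z$. These two identities yield, in turn,
\[
\langle z\tanh z\rangle=\gamma-1,\qquad\langle\tanh^2z\rangle=\frac12-\frac{2\gamma(\gamma-1)}{\pi^2}.
\]
The first shows that $\gamma>1$. The inequality $\langle z\tanh z\rangle^2\le\langle z^2\rangle\langle\tanh^2z\rangle$ rearranges to
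\[
\gamma^2(\gamma-1)\le\frac{\pi^2}4(2-\gamma).
\]
For $\gamma\ge1.52$ the left side exceeds $1.2$ and the right side is less than $1.19$. Hence $\gamma<1.52$.
\end{proof}

\end{document}
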